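\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\GR{\Gamma_{\mathbb R}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{The Highest-Lowest Zero from a Single Test Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~D.~Miller proved that a cuspidal L-function of real archimedean type either has a critical zero no higher than the first zero of the Riemann $\zeta$ function, or violates the generalized Riemann hypothesis in an effective range. His proofs compare two explicit formulas by computer. We give a short proof which uses one test function, essentially $|\sin|^3$, and can be checked by hand. It also yields more: unconditionally, every such L-function other than $\zeta$ has a nontrivial zero of height less than $14$.
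\end{abstract}

\section{Introduction}

The Riemann $\zeta$ function has no nontrivial zero below height $14.13472\ldots$. Following Odlyzko \cite{Odlyzko}, one may ask:
\begin{quotation}
Must every other automorphic L-function vanish sooner?
\end{quotation}
Miller \cite[Theorem 1.1]{Miller} gave an answer for the cuspidal automorphic representations $\pi$ of $GL_n$ over $\Q$ with trivial central character and \emph{real archimedean type}, meaning that the shifts in the gamma factors of $L(s,\pi)$ are real. He showed that either
\begin{itemize}
\item[(i)] $L(s,\pi)$ vanishes on the critical line between $\frac12\pm14.13472i$, or
\item[(ii)] $L(s,\pi)$ violates the generalized Riemann hypothesis (GRH) by having a zero with $\frac12<\Re s<1$ and $|\Im s|\le T$, for an effective $T$.
\end{itemize}
The trivial representation of $GL_1$, whose L-function is $\zeta$, is the benchmark here: for it the decimal in (i) stands for the height of its own first zero, and there is nothing to prove. For every other $\pi$ we prove Miller's theorem in the following stronger form.

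\begin{thm}\label{main}
Let $\pi$ be a unitary cuspidal automorphic representation of $GL_n$ over $\Q$ of real archimedean type, with $L(s,\pi)\ne\zeta(s)$. Then $L(s,\pi)$ has a zero $\rho$ with
$$\tfrac12\le\Re\rho<1,\qquad|\Im\rho|<14.$$
In particular either (i) holds, or (ii) holds with $T=14$.
\end{thm}

Some archimedean hypothesis appears to be necessary. Bober et al.\ \cite{Bober} present a numerical example of degree $4$, with non-real shifts, whose first zero is near height $14.496$. They also obtain the bound $22.661\ldots$ for general shifts, assuming GRH and the Ramanujan conjecture, by an argument which again rests on computation. Miller's separate results on Maass forms, Laplace eigenvalues and cohomology are not treated here.

Like those papers, we use Weil's explicit formula with a test function $g$ supported in $[-\log2,\log2]$, so that the primes drop out. Miller takes two such functions, each with $g(0)=1$. One detects low zeroes, and the other shows that the L-function cannot exist. To see that one of them always succeeds, he compares their gamma terms over all shifts $\eta>-\frac12$, using computer plots and numerical bounds. The range in (ii) then comes from an estimate for the density of zeroes.

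We take instead a single function with
$$g\ge0\qquad\text{and}\qquad g(0)=0.$$
The conductor now disappears, and each gamma term is minus the integral of a nonnegative function. So the sum over the zeroes is negative, with nothing to compute and no cases to separate. It remains to arrange that zeroes of height at least $14$ contribute nonnegatively. We do this throughout the critical strip, which removes the need to count zeroes.

\subsection*{Sources of the ideas}

The cancellation of the conductor is implicit in \cite{Miller}, since the difference of the two test functions there vanishes at $0$. The function $\sin^3$ and its transform (\ref{logan}) are due to Logan \cite{Logan}, who found them as the solution of an extremal problem; see \cite[\S1.1]{GIT}, which also records the link between Logan's problems and a question of Odlyzko on Dedekind zeta functions. Dividing by $\cosh(x/2)$ and applying the maximum principle is the device of Odlyzko and Poitou for avoiding GRH in discriminant bounds \cite{Odlyzko,Poitou}. Miller uses this division for his nonexistence criterion; we use it in a half-strip to locate zeroes. Finally, Odlyzko \cite{Odlyzko} announced the unconditional bound $14$ for Dedekind zeta functions of fields other than $\Q$. He gave no proof there (see \cite[\S1]{TZ}), and his argument may well have resembled the one below.

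\section{L-functions and the explicit formula}\label{lfunctions}

Let $\pi$ be as in Theorem~\ref{main}, let $D$ be its conductor, and put $\GR(s)=\pi^{-s/2}\Gamma(s/2)$. We use the following standard facts, which are also the starting point of \cite{Miller}; see \cite[\S2]{RS}. The completed L-function
$$\Lambda(s,\pi)=L(s,\pi)\prod_{j=1}^n\GR(s+\eta_j)$$
is entire of order one. Its zeroes are zeroes of $L(s,\pi)$, lie in $0<\Re s<1$ \cite{JS1}, and are permuted by $\rho\mapsto1-\bar\rho$ because of the functional equation. The shifts $\eta_j$, real by hypothesis, satisfy $\eta_j>-\frac12$ \cite{JS2}.

We write the zeroes of $\Lambda(s,\pi)$, with multiplicity, as $\rho=\frac12+i\gamma$. Thus $\gamma$ may be complex, $\Re\gamma=\Im\rho$, $|\Im\gamma|<\frac12$, and $\sum(1+|\gamma|)^{-2}<\infty$.

\subsection{Weil's formula}

Let $g$ be a real, even, compactly supported $C^2$ function. Its transform
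$$h(r)=\int_\R g(x)e^{irx}\,dx$$
is even and entire, and two integrations by parts give $h(r)\ll(1+|r|)^{-2}$ for $|\Im r|\le\frac12$. Write $-\frac{L'}{L}(s,\pi)=\sum_{m\ge2}c_mm^{-s}$. The explicit formula \cite[Proposition 2.1]{RS} states that
\begin{equation}\label{weil}
\sum_\gamma h(\gamma)=g(0)\log D+2\Re\Bigl\{\sum_{j=1}^nl(\eta_j)-\sum_{m\ge2}\frac{c_m}{\sqrt m}\,g(\log m)\Bigr\},
\end{equation}
where
$$l(\eta)=\frac1{2\pi}\int_\R h(r)\,\frac{\GR'}{\GR}\Bigl(\frac12+\eta+ir\Bigr)\,dr.$$
(In \cite{RS} $g$ is smooth. Mollifying $g$ multiplies $h$ by a factor which tends to $1$ boundedly in the strip, so the $C^2$ case follows by dominated convergence.)

\subsection{A criterion}

\begin{lem}\label{negative}
Suppose in addition that $g\ge0$, that $g$ is not identically zero, and that $g(x)=0$ for $x=0$ and for $|x|\ge\log2$. Then $\Re h(\gamma)<0$ for some zero $\frac12+i\gamma$ of $\Lambda(s,\pi)$.
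\end{lem}

\begin{proof}
The conductor term and the sum over $m$ in (\ref{weil}) vanish, so it is enough to show that $l(\eta)<0$ for every $\eta>-\frac12$. Gauss's integral for $\Gamma'/\Gamma$ reads
$$\frac{\GR'}{\GR}(s)=C+\int_0^\infty\frac{e^{-2x}-e^{-sx}}{1-e^{-2x}}\,dx,\qquad\Re s>0,$$
with $C$ a constant. For $s=\frac12+\eta+ir$ the integrand has $L^1$ norm $O_\eta(\log(2+|r|))$, so we may insert this in $l(\eta)$ and integrate in $r$ first. Since $\frac1{2\pi}\int h(r)e^{-irx}dr=g(x)$ and $g(0)=0$, we get
\[
l(\eta)=-\int_0^{\log2}g(x)\,\frac{e^{-(1/2+\eta)x}}{1-e^{-2x}}\,dx<0.\qedhere
\]
\end{proof}

\section{The test function}\label{function}

Put $a=\pi/\log2$, and define
\begin{equation}\label{g}
g(x)=\frac{|\sin ax|^3}{\cosh(x/2)}\quad\text{for }|x|\le\log2,\qquad g(x)=0\quad\text{otherwise}.
\end{equation}
This function vanishes to third order at $0$ and $\pm\log2$. It is therefore $C^2$ and satisfies the hypotheses of Lemma~\ref{negative}.

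We need one integral. We have $4\sin^3\theta=3\sin\theta-\sin3\theta$, and $\int_0^\pi\sin k\theta\cos u\theta\,d\theta=k(1+\cos\pi u)/(k^2-u^2)$ for odd $k$. Hence
\begin{equation}\label{logan}
S(u):=\int_0^\pi\sin^3\theta\,\cos u\theta\,d\theta=\frac{12\cos^2(\pi u/2)}{(u^2-1)(u^2-9)}.
\end{equation}
For real $u$ this is negative only when $1<|u|<3$.

\begin{lem}\label{positive}
The transform $h$ of (\ref{g}) satisfies $\Re h(r)\ge0$ whenever $|\Re r|\ge14$ and $|\Im r|\le\frac12$.
\end{lem}

\begin{proof}
Since $h$ is even and $3.08a<3.08\cdot3.15/0.693=14$, it suffices to treat the half-strip
$$r=au+iy,\qquad u\ge3.08,\quad|y|\le\tfrac12.$$
There $\Re h$ is harmonic and tends to $0$ at infinity, so by the maximum principle we need only check its sign on the boundary. The substitution $\theta=ax$ gives
\begin{equation}\label{realpart}
\frac a2\Re h(au+iy)=\int_0^\pi w(\theta)\sin^3\theta\,\cos u\theta\,d\theta,\qquad w(\theta)=\frac{\cosh(y\theta/a)}{\cosh(\theta/(2a))}.
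\end{equation}

On the sides $y=\pm\frac12$ we have $w=1$, and (\ref{realpart}) equals $S(u)\ge0$.

On the end $u=3.08$ we have
$$1\ge w\ge\frac1{\cosh(\frac12\log2)}=\frac{2\sqrt2}3>0.94.$$
So $|w-0.97|\le0.03$, and (\ref{realpart}) is at least
$$0.97\,S(3.08)-0.03\,S(0)=0.97\,S(3.08)-0.04.$$
The inequality $\sin t\ge t-t^3/6$ gives $\sin(\pi/25)>\frac18$, whence
$$S(3.08)=\frac{12\sin^2(\pi/25)}{8.4864\cdot0.4864}>\frac{12/64}{9/2}=\frac1{24}.$$
As $0.97/24>0.04$, (\ref{realpart}) is positive on the end.
\end{proof}

\section{Low zeroes for real archimedean type}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $g$ as in (\ref{g}). By Lemma~\ref{negative}, some zero $\rho=\frac12+i\gamma$ of $\Lambda(s,\pi)$ has $\Re h(\gamma)<0$. By Lemma~\ref{positive}, $|\Im\rho|=|\Re\gamma|<14$. The zero $1-\bar\rho$ has the same imaginary part, and one of the two has real part in $[\frac12,1)$.
\end{proof}

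\subsection*{Remark}

Under GRH, Lemma~\ref{positive} is not needed. Omit the factor $\cosh(x/2)$ from (\ref{g}), so that $h(r)=\frac2aS(r/a)$. Then Lemma~\ref{negative} and (\ref{logan}) at once give a zero $\frac12+i\gamma$ with
$$4.53\ldots=\frac\pi{\log2}<|\gamma|<\frac{3\pi}{\log2}=13.59\ldots.$$
The Riemann $\zeta$ function escapes both arguments only because its pole adds the positive term $2h(i/2)$ to the right side of (\ref{weil}).

\end{document}
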